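# K-moduli of codimension two linear sections of subadjoint varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be $\mathrm{Gr}(3,6)$, the spinor variety $\mathbb S_6$, or $E_7/P_7$. We prove that a codimension two linear section of $\Sigma$, smooth or not, is K-semistable (K-polystable) exactly when it is GIT-semistable (polystable). Hence $\mathbb P(1,3,4,6)$ is a connected component of the K-moduli space of Fano varieties in each of the dimensions 7, 13 and 25. For $\mathrm{LG}(3,6)$ this equivalence fails, but we prove it for all smooth sections, that is, for all smooth Mukai fourfolds of genus 9. The main tool is a Wronskian inequality at the generic point, which controls all valuations at once.

## 1. Introduction

We work over $\mathbb C$. The subadjoint varieties $\Sigma$ of $F_4,E_6,E_7,E_8$ are indexed by $a=1,2,4,8$. Each is homogeneous under a simple group $H$.

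| $a$ | $\mathfrak g$ | $\Sigma$ | $H$ | $n=3a+1$ |
|---|---|---|---|---|
| 1 | $F_4$ | $\mathrm{LG}(3,6)$ | $\mathrm{Sp}_6$ | 4 |
| 2 | $E_6$ | $\mathrm{Gr}(3,6)$ | $\mathrm{SL}_6$ | 7 |
| 4 | $E_7$ | $\mathbb S_6$ | $\mathrm{Spin}_{12}$ | 13 |
| 8 | $E_8$ | $E_7/P_7$ | $E_7$ | 25 |

Put $L=\mathcal O_\Sigma(1)$, $W=H^0(\Sigma,L)$ and $G=\operatorname{Aut}\Sigma$. Every plane $U\subset W$ cuts out a complete intersection $X_U\subset\Sigma$ of dimension $n$, with $-K_{X_U}=rL$ and $r=2a$.

### Previous results

Vinberg's theory gives $\mathrm{Gr}(2,W)/\!/H\cong\mathbb P(1,3,4,6)$ in all four cases. Yingqi Liu [L], using work of Bhargava and Ho [BH], described the open part parametrizing smooth sections in terms of genus one curves. He asked for a geometric description of the semistable locus. He also asked whether isomorphisms of general sections come from the ambient group [L, Question 1.10], which Dedieu and Manivel [DM] had proved for $a=1$. Behind both questions is the problem of whether this quotient is really the moduli space of the varieties $X_U$.

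The intrinsic moduli space of Fano varieties is the K-moduli space [X, LXZ]. It is known to agree with a GIT quotient for intersections of two quadrics [SS], cubic threefolds [LX] and cubic fourfolds [Liu]; see [XZ] for related open problems. Those proofs identify the possible limits by bounding their singularities through local volumes. Smooth hyperplane sections of $\Sigma$, which have no moduli, are Kähler–Einstein [LPY]. I know of no earlier determination of K-stability for the four families above.

### New results

**Theorem A.** *Let $a\in\{2,4,8\}$.*

1. *$X_U$ is a K-semistable (resp. K-polystable) klt Fano variety if and only if $U$ is GIT-semistable (resp. polystable).*
2. *The map $U\mapsto X_U$ identifies $[\mathrm{Gr}(2,W)^{ss}/G]$ with a connected component of the K-moduli stack. The corresponding component of the K-moduli space is $\mathbb P(1,3,4,6)$.*

In particular, every K-semistable limit of K-semistable sections is again a linear section of $\Sigma$.

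**Theorem B.** *Let $a\in\{1,2,4,8\}$. Every smooth $X_U$ is K-semistable, and it admits a Kähler–Einstein metric if and only if $U$ is polystable. For $a=1$ there is a polystable $U$ with $X_U$ reducible, so Theorem A fails in this case.*

We do not determine the boundary of the K-moduli space for $a=1$.

**Theorem C.** *For all $a$ and all planes $U,U'$, every isomorphism $(X_U,L)\cong(X_{U'},L)$ is the restriction of a unique element of $G$.*

Isomorphisms of klt sections preserve $L$, since their Picard groups are torsion free. So Theorem C answers Liu's question. For $a\neq2$, $G$ is the adjoint group of $H$. For $a=2$, the second component of $G$ is needed.

### Method

Given a valuation $v$, we expand all sections of $kL$ in Taylor series at the generic point of $X$, regarded as a point over the valued field $\mathbb C(X)$. A Cauchy estimate bounds the expected vanishing order of $v$ by the norm of a Wronskian. Kempf's theorem then gives
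$$\beta(v)\ \ge\ \frac{a+2}{3a+2}\,v(\theta)$$
for certain 1-forms $\theta$ independent of $v$. When $U$ is polystable, $\theta$ can be chosen logarithmic, so the right side is nonnegative. The equality case gives K-polystability.

The norm on differentials is Temkin's Kähler norm [T]. The initial algebras are those of Euler-symmetric varieties [FH], and splitting off one hyperplane is in the spirit of Abban and Zhuang [AZ1].

## 2. Preliminaries

### 2.1. K-stability

Let $X$ be normal and projective, with $-K_X=rL$ ample, and let $R=\bigoplus H^0(X,kL)$. For a divisorial valuation $v=\operatorname{ord}_E$, let $A(v)$ be the log discrepancy, and put
$$S(v)=\frac1{L^n}\int_0^\infty \operatorname{vol}(L-tE)\,dt,\qquad \beta(v)=A(v)-rS(v).$$
Equivalently, $S(v)$ is the limit of the average of $v/k$ over a basis of $R_k$ adapted to $v$. Call $v$ *special* if $\operatorname{gr}_vR$ is finitely generated and $X_v=\operatorname{Proj}\operatorname{gr}_vR$ is a klt Fano variety.

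We use the following facts for klt $X$; see [X].

* **(K1)** $X$ is K-semistable if and only if $\beta(v)\ge0$ for all $v$ (Fujita, Li).
* **(K2)** K-semistability is open in families [BLX].
* **(K3)** Let $X$ be K-semistable. If $v$ is special and $\beta(v)=0$, then $X_v$ is K-semistable. Moreover $X$ is K-polystable if and only if $X_v\cong X$ for all such $v$ [LWX].
* **(K4)** The stack of K-semistable Fano varieties of given dimension and volume has a projective good moduli space. Its closed points are the K-polystable varieties, which are exactly the Kähler–Einstein ones [LXZ].
* **(K5)** If a finite group acts on $X$ and $X$ is not K-polystable, there is an invariant special $v$ with $\beta(v)\le0$. For K-semistable $X$ this follows from [Z, Theorem 1.1]. Otherwise take the unique optimal destabilization [BHLX, LXZ].

### 2.2. Coordinates

See [L, §2], [LM] and [SV] for the facts recalled here. Let $\mathbb A$ be the complex composition algebra of dimension $a$, with norm $q$. Write elements of the Jordan algebra $J=\mathcal H_3(\mathbb A)$ as $y=(y_1,y_2,y_3;z_1,z_2,z_3)$, with $y_i\in\mathbb C$ and $z_i\in\mathbb A$. With $(i,j,k)$ cyclic, put
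$$N_0(z)=2\operatorname{Re}(z_1z_2z_3),\qquad N(y)=y_1y_2y_3-\sum y_iq(z_i)+N_0(z),$$
$$y^\#=\big(y_jy_k-q(z_i);\ \overline{z_jz_k}-y_iz_i\big),\qquad b\times y=(b+y)^\#-b^\#-y^\#.$$
The trace form $(\,,)$ identifies $J$ with $J^*$. Then $dN=y^\#$, the form $(b\times y,y')$ is symmetric, and
$$\begin{gathered}(y^\#)^\#=N(y)y,\qquad y\times(y^\#\times b)=N(y)b+(y,b)y^\#,\\ (b\times y)^\#+b^\#\times y^\#=(b^\#,y)y+(y^\#,b)b.\end{gathered}\tag{2.1}$$

The variety $\Sigma$ is the closure of $J$ under $y\mapsto[1:y:y^\#:N(y)]$. Its homogeneous coordinate ring $P$ is Cohen–Macaulay. We regard $W=P_1$ as the span of $1$, $N$ and the coordinates of $y$ and $y^\#$. We regard $P_k=W^k$ as a space of polynomials on $J$, and write $s_0$ for the section $1\in W$.

Each $P_k$ is stable under translations and under the semisimple group $\operatorname{Aut}(J,N)$. It is also stable under the inversion $f\mapsto N(y)^kf(y^{-1})$, which exchanges degrees $i$ and $3k-i$.

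Let $W_0=\langle1,y_i,y_i^\#,N\rangle$. Restriction to diagonal matrices identifies $W_0$ with $(\mathbb C^2)^{\otimes3}$, on which $\mathrm{SL}_2^3$ acts through $H$. For $0\ne c\in\mathbb C^4$ let $U_c=\langle l,l'\rangle$, where
$$l=c_0+\sum_{i=1}^3c_iy_i^\#,\qquad l'=c_0N+\sum_{i=1}^3c_iy_i.\tag{2.2}$$

*The polystable planes are exactly the $H$-translates of the $U_c$.* Indeed, $\mathfrak g=(\mathfrak{sl}_2\oplus\mathfrak h)\oplus(\mathbb C^2\otimes W)$ is a symmetric pair of rank 4. The tensors $(l,l')$ form the span of vectors $e_\gamma+e_{-\gamma}$ for four strongly orthogonal roots $\gamma$. This is a Cartan subspace, and the closed orbits are those meeting it [KR].

For $a=2$, transposition of $3\times3$ matrices represents the second component of $G$, and it fixes every $U_c$. So $G$ and $H$ always have the same GIT quotient.

### 2.3. Normality

The symplectic form on $W$ lets us view $\Sigma$ inside $\mathbb P(W)$, where it is Legendrian. The hyperplane section defined by $u$ is singular at $x$ exactly when $u$ lies in the embedded tangent space $\mathbb T_x$.

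There are four orbits in $\mathbb P(W)$. In decreasing order, the corresponding singular loci are empty, a point, a quadric of dimension $a+1$, and, for $u\in\Sigma$, the union of the lines through $u$ [LM]. The last is the irreducible cone $\Sigma\cap\mathbb T_u$, which has dimension $2a+1$ and spans $\mathbb T_u$. The form $(b,y)$ lies in the last three orbits according as $b$ has rank 3, 2 or 1.

**Lemma 2.1.** *Let $a\ge2$.*

1. *If $\mathbb P(U)\not\subset\Sigma$, then $P/(U)$ is a normal domain. This holds for every semistable $U$.*
2. *The forms $y_1,y_2,y_3$ are a regular sequence in $P$, and $B=P/(y_1,y_2,y_3)$ is a normal domain.*

*Proof.* A singular point of a proper linear section is singular on some hyperplane section in the defining linear system.

In (1), the singular locus therefore has dimension at most $\max(2a+1,a+2)\le n-2$, and Serre's criterion applies. Every line in $\Sigma$ is conjugate to $\langle1,y_1\rangle$, which the homotheties of $J$ destabilize.

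For (2), part (1) shows that $P/(y_2,y_3)$ is a domain, so the sequence is regular. The net $\langle y_1,y_2,y_3\rangle$ meets $\Sigma$ in three points $u$. It is not contained in any of the three Lagrangian spaces $\mathbb T_u$, so it cuts each of the three cones in a proper subset. Its rank two members form a curve. Hence the singular locus has dimension at most $\max(2a,a+2,2)\le3a-2$. ∎

In particular $B_j$ embeds in $\mathbb C[z]$ as $B_1^j$, where
$$B_1=\langle1,\ z,\ q(z_i),\ \partial N_0/\partial z,\ N_0\rangle.\tag{2.3}$$

## 3. Deformations and isomorphisms

In this section $a$ is arbitrary.

**Lemma 3.1.** *We have $H^i(\Sigma,T_\Sigma(k))=0$ for $1\le i\le4$ and all $k$, and also for $i=0$ and $k<0$.*

*If $M$ is the quotient of $P$ by a regular sequence of at most three linear forms, then $T^1(P,M)=0$ and $\operatorname{Der}(P,M)_{<0}=0$.*

*Proof.* The bundle $T_\Sigma$ is irreducible, with highest weight the highest root $\vartheta$. We apply Bott's theorem.

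Let $a\ge2$. The noncompact positive roots orthogonal to $\vartheta$ have heights $1,\dots,a+1$. Those pairing to 1 with $\vartheta$ have heights $a/2+2,\dots,2a$. The remaining one is $\vartheta$, of height $2a+1$. So on the noncompact positive coroots, $\vartheta+\rho$ takes the values $1,\dots,2a+1$, and the value $2a+3$ once. Twisting adds $k$ to these values.

For $a=1$, the shifted weight is $(5+k,2+k,1+k)$. In all cases, cohomology occurs only in degree 0 with $k\ge0$, or in degrees at least $\dim\Sigma-1\ge5$.

Let $Y=\operatorname{Proj}M$. The affine tangent bundle $\widehat T\subset W^*\otimes\mathcal O_\Sigma$ is an extension of $T_\Sigma(-1)$ by $\mathcal O(-1)$. Since $\operatorname{depth}M\ge2$, the normal bundle sequence gives
$$\operatorname{Der}(P,M)_j=H^0(Y,\widehat T(j+1)),\qquad T^1(P,M)_j\subset H^1(Y,\widehat T(j+1)).$$
The Koszul resolution of $\mathcal O_Y$ gives the stated vanishings. ∎

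*Proof of Theorem C.* The isomorphism gives a graded surjection $P\to P/(U)\cong P/(U')$. Each $(U')^j/(U')^{j+1}$ is a sum of copies of $(P/(U'))(-j)$. By Lemma 3.1, the map lifts uniquely to $P/(U')^j$ for every $j$. It therefore lifts uniquely to a graded endomorphism $\psi$ of $P$.

The transpose of $\psi|_W$ preserves the cone over $\Sigma$ and has a kernel of dimension at most 2. Suppose this kernel is nonzero. Then the image of the cone lies in a hyperplane section, so it has smaller dimension. Hence every $\mathbb T_x$ meets the projectivized kernel. By §2.3, such points $x$ form a set of dimension at most $2a+2<\dim\Sigma$, a contradiction. So $\psi$ is an automorphism. ∎

**Corollary 3.2.** *On the open set where $X_U$ is a K-semistable klt Fano variety, the map from $[\mathrm{Gr}(2,W)/G]$ to the K-moduli stack is an open immersion.*

*Proof.* Put $X=X_U$. Lemma 3.1 and the Koszul resolution give $H^1(X,T_\Sigma|_X)=0$ and $H^0(X,T_\Sigma|_X)=\operatorname{Lie}G$. So the embedding in $\Sigma$ extends along any infinitesimal deformation of $X$, uniquely up to a unique infinitesimal element of $G$. The two linear equations lift because $H^1(X,L)=0$. The map is thus étale. It is fully faithful on $\mathbb C$-points by Theorem C. ∎

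The next lemma is the standard argument of Paul and Tian.

**Lemma 3.3.** *If $X_U$ is K-semistable (resp. K-polystable), then $U$ is semistable (resp. polystable).*

*Proof.* A one-parameter subgroup of $H$ degenerates $U$ to its plane of lowest weight forms. Let $m$ be the total weight of that plane, and put $d_k=\dim(P/(U))_k$. The total weight on $P_k$ is zero. By the Koszul complex, the induced test configuration has total weight $w_k=-m\sum_{j<k}d_j$. Riemann–Roch gives
$$\frac{w_k}{kd_k}=-\frac m{n+1}+\frac{m(n+1-r)}{2(n+1)k}+O(k^{-2}).$$
So the Donaldson–Futaki invariant is a positive multiple of $-m$.

If $U$ is unstable, we can arrange $m>0$. If $U$ is semistable but not polystable, we can arrange $m=0$ with polystable limit. By Theorem C, that test configuration is not a product. ∎

## 4. A Wronskian inequality

In §§4–7 we assume $a\ge2$. Let $U=\langle l,l'\rangle$ with $s_0\notin U$, and suppose $R=P/(U)$ is a normal domain. Put $X=X_U$ and $d_k=\dim R_k$. We view $R_k$ inside $F=\mathbb C(X)$.

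Fix $v=\operatorname{ord}_E$ and extend it to an algebraic closure $K$ of $F$, with valuation ring $O_K$ and residue field $\kappa$. Let $x\in X(K)$ be the generic point, so that $T_x^*X_K=\Omega^1_F\otimes_F K$.

We write norms additively and denote them all by $v$. A basis is orthonormal if $v(\sum c_ie_i)=\min v(c_i)$. Such a norm induces norms on symmetric and exterior powers, and every flag is split by some orthonormal basis.

### 4.1. The Cauchy estimate

Choose $t_1,\dots,t_n\in F$ such that $t_1$ is a uniformizer and $t_2,\dots,t_n$ reduce to a transcendence basis of $\mathbb C(E)$. These are étale coordinates at the generic point of $E$. So the derivations $D_i=t_i\,\partial/\partial t_i$ satisfy $v(D_if)\ge v(f)$.

Declare the forms $dt_i/t_i$ orthonormal in $T_x^*X_K$. Then
$$v(df)\ge v(f)\qquad(f\in F).\tag{4.1}$$
In the formal coordinates $\sigma_i=\log(t_i/t_i(x))$, Taylor expansion at $x$ is
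$$\iota(f)=\sum_\gamma (D^\gamma f)\,\sigma^\gamma/\gamma!\ \in K[[\sigma]].$$
Every coefficient has valuation at least $v(f)$. We identify linear forms in $\sigma$ with $T_x^*X_K$, and give bounded series the Gauss norm. Thus
$$v(\iota f)\ge v(f).\tag{4.2}$$

Let $\delta_k$ generate $\det R_k$ over $\mathbb C$. Then $v(\delta_k)$ is the sum of the values of $v$ on an adapted basis of $R_k\subset F$.

Let $\omega$ be the residue on $X$ of $(\text{constant volume form of }J)/(ll')$. Then $s_0^r\omega$ generates $\omega_X(rL)$. If $e$ is the order of the section $s_0$ along $E$, we get $v(\omega)=A(v)-re$ and $v(\delta_k)/(kd_k)\to S(v)-e$. Hence
$$\beta(v)=v(\omega)-r\lim_{k\to\infty}\frac{v(\delta_k)}{kd_k}.\tag{4.3}$$

### 4.2. The inequality

Let $dl,dl'\in J\otimes K$ be the ambient differentials at $x$. Call a covector $\theta\in J\otimes K$ **admissible** if $\theta^\#=0$ and the binary quadratic form
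$$Q(s,s')=\big(\theta,(s\,dl+s'\,dl')^\#\big)$$
has discriminant 1. Write $v(\theta)$ for the norm of the restriction of $\theta$ to $T_xX_K$.

**Theorem 4.1.** *If $\theta$ is admissible, then $\displaystyle\beta(v)\ge\frac{a+2}{3a+2}\,v(\theta)$.*

*Proof.* **Step 1: normal form.** Translate $x$ to the origin. The group $\operatorname{Aut}(J,N)$ is transitive on rank one covectors, so we may assume $\theta=dy_1$.

Then $Q$ is the standard nondegenerate quadratic form on the $(y_2,y_3,z_1)$-block, evaluated on $s\,dl+s'\,dl'$. Choose a basis $m_2,m_3$ of $U\otimes K$ in which $Q=ss'$. Since the discriminant is 1, we have $m_2\wedge m_3=\pm l\wedge l'$.

The subgroup $\mathrm{Spin}_{a+2}$ fixes $y_1$ and is transitive on hyperbolic pairs in this block. So we may assume
$$m_i=y_i+(\text{linear in }y_1,z_2,z_3)+(\text{terms of degree}\ge2),\qquad i=2,3.\tag{4.4}$$
From now on we use these new coordinates. The coordinate change preserves $P_k\otimes K$. Its determinants on $P_k\otimes K$ and on $J\otimes K$ are roots of unity. The functions $(y_1,z)$ are local coordinates on $X_K$, and $\omega=dy_1\wedge dz$ at $x$, up to $\mathbb C^*$.

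**Step 2: a basis.** Give the ambient coordinates the weights
$$\mu(y_1)=6,\qquad\mu(z_2)=\mu(z_3)=5,\qquad\mu(y_2)=\mu(y_3)=\mu(z_1)=4.$$
The cubic $N$ and the coordinates of $y^\#$ are $\mu$-homogeneous. Choose a set $\Phi_j\subset P_j$ of $\mu$-homogeneous polynomials with complex coefficients that maps to a basis of $B_j$.

By Lemma 2.1, the products $y_1^{i_1}y_2^{i_2}y_3^{i_3}\varphi$, with $\varphi\in\Phi_j$ and $i_1+i_2+i_3+j=k$, form a basis of $P_k$. By (4.4), $m_i-y_i$ has $\mu$-weight greater than 4. So replacing $y_2^{i_2}y_3^{i_3}$ by $m_2^{i_2}m_3^{i_3}$ is a unitriangular change of basis. It follows that
$$\{y_1^{k-j}\varphi:\ j\le k,\ \varphi\in\Phi_j\}\tag{4.5}$$
is a basis of $R_k\otimes K$. Write its wedge as $b_k\delta_k$, with $b_k\in K^*$.

The $(U)$-adic filtration of $P_k$ is defined over $\mathbb C$ and has quotients $\operatorname{Sym}^iU\otimes R_{k-i}$. Taking determinants and using Step 1, we get $\prod_ib_{k-i}^{\,i+1}\in\mathbb C^*$. By induction $b_k\in\mathbb C^*$. So we may take $\delta_k$ to be the wedge of (4.5).

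**Step 3: initial forms.** Split the flag
$$\langle dy_1\rangle\subset\langle dy_1,dz_2,dz_3\rangle\subset T_x^*X_K$$
orthogonally. This gives a basis of linear forms in $\sigma$ consisting of $h=dy_1$, then $w_2,w_3\equiv dz_2,dz_3$ modulo $h$, and then $w_1\equiv dz_1$ modulo $h,w_2,w_3$. The three blocks are mutually orthogonal. Let $\mathbf w$ be the wedge of the $3a$ forms $w$. Then
$$v(\omega)=v(\theta)+v(\mathbf w).\tag{4.6}$$

Give these coordinates the weights
$$\nu(h)=7,\qquad\nu(w_2)=\nu(w_3)=5,\qquad\nu(w_1)=4.$$
The weight spaces are orthogonal for the Gauss norm.

All nonlinear monomials have weight at least 8. So $\iota(y_1)$ and $\iota(z_i)$ have initial forms $h$ and $w_i$. By (4.4), $\iota(y_2)$ and $\iota(y_3)$ have order at least 5. Thus each $\iota(y_i)$ has order strictly greater than $\mu(y_i)$.

The initial form of $\iota(y_1^{k-j}\varphi)$ is therefore $h^{k-j}\varphi(0;w)$. These forms are a basis of
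$$\mathcal A_k=\bigoplus_{j\le k}h^{k-j}B_j\otimes K\ \subset K[h,w].$$
Their wedge $\operatorname{in}\delta_k$, the Wronskian, is the lowest weight component of $\iota(\delta_k)$. By (4.2) and orthogonality,
$$\Delta_k:=v(\operatorname{in}\delta_k)-v(\delta_k)\ \ge0.\tag{4.7}$$

**Step 4: semistability of the Wronskian.** Let $V=\mathbb A^3$. Let $\Lambda\subset\mathrm{GL}(V)$ be generated by the scalings of the three summands, their cyclic permutation, and the Jordan automorphisms fixing the diagonal.

These automorphisms act on each summand through a group containing $\mathrm{SO}_a$, and through $\mathrm O_2$ when $a=2$. So $\Lambda$ acts irreducibly on $V$. By (2.3), it preserves every homogeneous piece of every $B_j$.

Let $Y\subset\mathbb C[w]$ be a finite-dimensional $\Lambda$-stable subspace. Let $\epsilon_Y$ generate $\det Y$, and let $n_Y$ be the sum of the degrees of a homogeneous basis of $Y$.

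By Kempf's theorem [K], a vector with non-closed $\mathrm{SL}(V)$-orbit determines a proper parabolic subgroup, normalized by the stabilizer of its line. Since $\Lambda$ is irreducible, the orbit of $\epsilon_Y$ is closed. So some homogeneous invariant of positive degree is nonzero on $\epsilon_Y$. Evaluating that invariant in an orthonormal basis of $\langle w\rangle$ gives
$$\operatorname{def}(Y):=\frac{n_Y}{3a}\,v(\mathbf w)-v(\epsilon_Y)\ \ge0.\tag{4.8}$$

**Step 5: degrees.** Asymptotically, the average exponent of $h$ in $\mathcal A_k$ is $k/(n+1)$. Let the average total degree be asymptotic to $sk$.

By inversion, the average degree in $P_k$ is $3k/2$. The rings $P$ and $\mathcal A[y_2,y_3]$ have the same bigraded Hilbert function. Therefore
$$\frac32=\frac{2+(n+1)s}{n+3},\qquad\text{so}\qquad s=\frac32+\frac1{n+1}.$$
The average $w$-degree in $\mathcal A_k$ is thus asymptotic to $3k/2$.

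Now combine (4.3) and (4.6)–(4.8). The terms in $v(\mathbf w)$ cancel, because $r\cdot\frac32\cdot\frac1{3a}=1$. We obtain
$$\beta(v)=\Big(1-\frac r{n+1}\Big)v(\theta)+r\lim_{k\to\infty}\frac{\Delta_k+\sum_{j\le k}\operatorname{def}(B_j)}{kd_k}.\tag{4.9}$$
The last term is nonnegative. ∎

## 5. Polystable planes give K-semistable varieties

**Proposition 5.1.** *For $U=U_c$ there is an admissible $\theta$ with $v(\theta)\ge0$ for every $v$. Consequently $X_U$ is a K-semistable klt Fano variety.*

*Proof.* Since $a\ge2$, there is a nonzero $\xi\in J$ whose only nonzero entry is an isotropic $z_1$. Then $\xi^\#=0$, and $\xi\times b=-b_1\xi$ for diagonal $b$. Put
$$p=(\xi,y),\qquad p'=(\xi,y^\#).$$
These forms are independent modulo $W_0\supset U$. So $p\ne0$ on $X$, and $\eta=-p'/p$ is nonconstant on $X$.

**Case 1: $c_0c_1c_2c_3=0$.** Exchanging the two basis vectors in two of the factors of $W_0$ permutes the $c_i$ by the Klein four-group. Using this and cyclic symmetry, we may assume $c_0=0$ and $c_1\ne0$.

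Put $b=\operatorname{diag}(c_1,c_2,c_3)$. Then $dl=b\times y$ and $dl'=b$. Moreover
$$(\xi,b^\#)=0,\qquad(\xi,b\times(b\times y))=c_1^2p.$$
So $\theta=dp/(c_1^2p)$ is admissible, and $v(\theta)\ge0$ by (4.1).

**Case 2: $c_0c_1c_2c_3\ne0$.** Put $\tilde y=y-\operatorname{diag}(\eta,0,0)$. Then
$$-p\,d\eta=\xi\times y+\eta\xi=\xi\times\tilde y,\qquad(\xi,\tilde y^\#)=p'+\eta p=0.$$
By (2.1), $(d\eta)^\#=0$.

For $u\in W_0\otimes K$, let $\bar u(y_1,y_2,y_3)$ be its restriction to diagonal matrices. We claim that if $u(y)=0$, then
$$\big(d\eta,(du)^\#\big)=\big(\partial_2\bar u\,\partial_3\bar u-\bar u\,\partial_2\partial_3\bar u\big)\big|_{y_1=\eta}.\tag{5.1}$$
The right side does not depend on $y_2,y_3$, and both sides are compatible with diagonal translations. By density we may assume that the coefficient $\lambda$ of $N$ in $u$ is nonzero. After a diagonal translation, $u=u_0+(b,y)+\lambda N$ with $b$ diagonal.

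Then $(du)^\#=b^\#+\lambda\,b\times y^\#+\lambda^2Ny$. By (2.1), its pairing with $\xi\times y+\eta\xi$ is
$$-b_2b_3p+\lambda(b,y)p'+2\lambda^2Np'-\eta\lambda b_1p'+\eta\lambda^2Np.$$
Substitute $p'=-\eta p$ and $(b,y)+\lambda N=-u_0$. The result is $-p\,[\,b_2b_3-\lambda\eta(u_0+b_1\eta)\,]$, which proves (5.1).

For $u=sl+s'l'$, the right side of (5.1) is
$$(c_2c_3\eta^2-c_0c_1)s^2+(c_2^2+c_3^2-c_0^2-c_1^2)\,\eta\,ss'+(c_2c_3-c_0c_1\eta^2)s'^2.$$
Its discriminant has the form
$$f(\eta)=4c_0c_1c_2c_3(\eta^4+1)+C\eta^2,\qquad C\in\mathbb C.$$
So $\theta=d\eta/\sqrt{f(\eta)}$ is admissible.

The quartic $f$ is even and $f(0)\ne0$, so its roots have multiplicity at most 2. If $v(\eta)\ge0$, there is a root $\eta_0$ with
$$v(f(\eta))\le2v(\eta-\eta_0)\le2v(d\eta).$$
If $v(\eta)<0$, then $v(f(\eta))=4v(\eta)<2v(d\eta)$. In both cases $v(\theta)\ge0$.

Finally, Theorem 4.1 gives $A(v)\ge rS(v)>0$ for all $v$. So $X$ is klt, and it is K-semistable by (K1). ∎

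## 6. The equality case

**Proposition 6.1.** *Suppose $\theta$ is admissible, $v(\theta)\ge0$ and $\beta(v)=0$. Then $\operatorname{gr}_vR$ is the quotient of $P[h]$ by three independent linear forms.*

*Proof.* By (4.9),
$$\Delta_k=o(k^{n+1}),\qquad\sum_{j\le k}\operatorname{def}(B_j)=o(k^{n+1}).\tag{6.1}$$

**Step 1: $\mathcal A$ keeps its form in orthonormal coordinates.** Write $B_{j,i}$ for the degree $i$ part of $B_j$. For $i\le j$, the space $P_j$ contains all forms of degree $i$. Applying inversion, we get
$$B_{j,3j-m}=N_0^{\,j-m}B_{m,2m}\qquad(0\le m\le j).$$
The Gauss norm is multiplicative, so (4.8) gives
$$\operatorname{def}(B_j)\ge\operatorname{def}(\mathbb CN_0)\sum_{m\le j}(j-m)\dim B_{m,2m}.$$

The map $z\mapsto(z_2z_3,z_3z_1,z_1z_2)$ is étale at $(1,1,1)$. So the $3a$ partial derivatives of $N_0$ are algebraically independent. The sum is therefore at least a positive constant times $j^{3a+1}=j^n$. By (6.1), $\operatorname{def}(\mathbb CN_0)=0$.

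Write $w=\lambda gw'$, with $w'$ orthonormal, $\lambda\in K^*$ and $g\in\mathrm{SL}(V)(K)$. The vanishing just proved says that $N_0\circ g$ has coefficients in $O_K$.

The orbit of $N_0$ is closed by Step 4 of §4.2. The orbit map is smooth, and $O_K$ is strictly henselian. Hence $g=g_0g_1$, with $g_1\in\mathrm{SL}(V)(O_K)$ and $g_0$ fixing $N_0$. After moving a complex matrix into $g_1$, we may take $g_0$ in the identity component of the stabilizer.

This identity component preserves $B_1$. Indeed, the three summands of $V$ are irreducible components of $\{dN_0=0\}$, as one sees at points with $q(z_i)\ne0$. So it preserves each summand. It also preserves $q(z_1)$ up to a scalar, since $q(z_1)=0$ is the locus where $N_0(z_1,\cdot,\cdot)$ degenerates. The same holds for $z_2$ and $z_3$. Now use (2.3).

Thus $\mathcal A=B[h]\otimes K$ also in suitable orthonormal coordinates. Its reduction $\bar{\mathcal A}\cong B[h]\otimes\kappa$ is a normal graded domain.

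**Step 2: reductions of $R$.** For rational $\tau\ge0$, define a norm $v_\tau$ on bounded series by adding $\tau j$ to the Gauss norm on the weight $j$ part. Reduce the unit ball of $\iota(R_k\otimes K)$, rescaling the variables accordingly. This gives a graded $\kappa$-algebra $C^\tau$. For $\tau>0$, the space $C_k^\tau$ consists of polynomials and has dimension $d_k$.

For $\tau=0$ we have $C^0\cong\operatorname{gr}_vR\otimes\kappa$. Indeed, suppose $v(f)=m$. Then $t_1(x)^{-m}\iota(f)$ reduces to $e^{m\sigma_1}$ times the Taylor series of $(f/t_1^m)|_E$. Taylor expansion is injective on $\mathbb C(E)\otimes\kappa$, and the exponentials are linearly independent.

The initial form of any element of $C^0_m$ lies in $C^\tau_m$ for all small $\tau>0$. We will show that
$$C^\tau_m\subset\bar{\mathcal A}_m\qquad(\tau>0).\tag{6.2}$$
Comparing dimensions then shows that the algebra of initial forms of $C^0$ is $\bar{\mathcal A}$.

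**Step 3: a bound on levels.** For fixed $k$, define the *level* of a polynomial as the least $i\ge0$ such that it lies in $\mathcal A_{k+i}$. Give exterior powers the induced filtration. Use the same definition after reduction. The filtration is compatible with reduction, because the $\mathcal A_{k+i}$ form a flag of $\nu$-graded subspaces.

Consider $\iota(y_1^{k-j}\varphi)$, for an element of the basis (4.5). We claim that its component of weight $i$ above the initial weight has level at most $2i$.

To see this, expand $\varphi$ by Taylor's formula around $(0;w)$, and expand the power of $y_1$ around $h$. Every derivative of $\varphi$ lies in $P_j$, so its value at $(0;w)$ lies in $B_j$. Each correction monomial exceeds the weight of the variable it replaces by some $i'\ge1$. It therefore has degree at most $(7+i')/4\le2i'$, and lies in $\mathcal A_{2i'}$. This proves the claim.

So the component of $\iota(\delta_k)$ of excess weight $i$ has level at most $2i$. By (4.2), its Gauss norm is at least $v(\delta_k)=v(\operatorname{in}\delta_k)-\Delta_k$. Hence only components with $\tau i\le\Delta_k$ survive reduction for $v_\tau$. Therefore
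$$\operatorname{level}(\det C_k^\tau)\le2\Delta_k/\tau=o(k^{n+1}).\tag{6.3}$$
The left side is the sum of the levels of an adapted basis of $C_k^\tau$.

**Step 4: proof of (6.2).** Suppose $g\in C_m^\tau\setminus\bar{\mathcal A}_m$. By normality, $g$ has a pole, as a rational section of $\mathcal O(m)$, along some prime divisor $Z$ of $\operatorname{Proj}\bar{\mathcal A}$.

Write $o_k(f)$ for the order along $Z$ of a polynomial $f$ viewed as a section of $\mathcal O(k)$. Put $e=\operatorname{ord}_Z(s_0)>0$. The level of $f$ is at least $-o_k(f)/e$.

Choose $\varepsilon>0$ with
$$\operatorname{vol}\big((1+\varepsilon)\mathcal O(1)-\tfrac12Z\big)<\operatorname{vol}\mathcal O(1).$$
By (6.3), the space $C^\tau_k\cap\bar{\mathcal A}_{\lfloor(1+\varepsilon)k\rfloor}$ has dimension $d_k-o(k^n)$. By the choice of $\varepsilon$, it contains a subspace of dimension at least $ck^n$ whose nonzero elements satisfy $o_k\le k/2$. Here $c>0$ is fixed and $k$ is large.

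Multiply this subspace by $g^k$. We obtain a subspace of $C^\tau_{(m+1)k}$ of the same dimension, whose nonzero elements have level at least $k/(2e)$. This contradicts (6.3).

**Step 5: lifting.** We have shown that $\operatorname{gr}_vR\otimes\kappa$ has a filtration with associated graded ring
$$\bar{\mathcal A}\cong\big(P[h]/(y_1,y_2,y_3)\big)\otimes\kappa.$$
Let $\mathcal R$ be its Rees algebra over $\kappa[[t]]$. Lemma 3.1 gives $T^1(P,\bar{\mathcal A})=0$. So $P[h]\to\bar{\mathcal A}$ lifts, order by order, to a graded map $P[h]\otimes\kappa[[t]]\to\mathcal R$.

By Nakayama's lemma and flatness, this map is surjective, and its kernel is generated by three independent linear forms. Inverting $t$ proves the proposition over a field extension of $\mathbb C$. Spreading out and specializing proves it over $\mathbb C$. ∎

## 7. Proof of Theorem A

Every semistable plane degenerates isotrivially to some $U_c$. By Proposition 5.1 and (K2), it defines a K-semistable klt Fano variety. Lemma 3.3 gives the converse. By Corollary 3.2, $[\mathrm{Gr}(2,W)^{ss}/G]$ is an open substack of the K-moduli stack.

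Let $U=U_c$, and let $v$ be special with $\beta(v)=0$. Then $X_v$ is K-semistable by (K3), and Proposition 6.1 applies.

Suppose that none of the three linear forms involves $h$. Then $X_v$ is a cone with $-K_{X_v}=rL$. The action scaling $h$ has Futaki invariant $\pm(1-r/(n+1))\ne0$, which contradicts K-semistability.

So we can eliminate $h$, and $X_v\cong X_{U'}$ for a semistable plane $U'$. The test configuration then lies in our open substack. Hence $U'$ lies in the closure of $G\cdot U$ in the semistable locus. This orbit is closed, so $X_v\cong X_U$. By (K3), $X_U$ is K-polystable. Together with Lemma 3.3, this proves (1).

The open substack contains the K-polystable degeneration of each of its points. It is therefore the preimage of an open subset of the K-moduli space, and that subset is its good moduli space $\mathbb P(1,3,4,6)$. Being projective and connected, this subset is a connected component. This proves (2). ∎

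## 8. Proof of Theorem B

Smoothness of $X_U$ is the nonvanishing of an $H$-invariant [L, Theorem 1.7]. So if $X_U$ is smooth, then $U$ is semistable and its polystable limit also defines a smooth section.

By (K2), (K4) and Lemma 3.3, it suffices to show that a smooth $X=X_{U_c}$ is K-polystable. Theorem A covers $a\ge2$. So let $a=1$. Then $J$ consists of symmetric matrices, $\operatorname{Pic}X=\mathbb ZL$ and $L^4=16$.

**Symmetries.** Let $\Gamma_0\cong(\mathbb Z/2)^2$ act by $y\mapsto DyD$, with $D$ a diagonal sign matrix. Together with $y\mapsto-y$ and $y\mapsto y^{-1}$, it generates a group $\Gamma\cong(\mathbb Z/2)^4$ preserving $X$; compare [DM]. On $W$, the lifts of the last two generators anticommute with each other and commute with $\Gamma_0$.

The identity $z_i^2=y_jy_k-s_0y_i^\#$ in $P_2$ and its inversion show that $W_0$ has no base points. So $W_0/U$ defines a finite $\Gamma_0$-invariant morphism $\pi:X\to\mathbb P^5$.

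The fixed locus of $\Gamma_0$ in $\Sigma$ is $(\mathbb P^1)^3$. That of any $1\ne g\in\Gamma_0$ is $\mathbb P^1\times Q^3$. Since $X$ is smooth, the invariant equations $l,l'$ cut these loci transversally. Thus $X^{\Gamma_0}$ is a smooth connected curve of genus one, and $X^g$ is an irreducible surface of degree 8.

**The centre.** Suppose that $X$ is not K-polystable. By (K5), there is a $\Gamma$-invariant special $v=\operatorname{ord}_E$ with $\beta(v)\le0$. Let $Z\subset X$ be its centre. The klt Fano variety $X_v$ is rationally connected and birational to $E\times\mathbb P^1$. So $Z$ is rationally connected.

The kernel of the action of $\Gamma$ on $Z$ lies in $\Gamma_0$. Otherwise $Z$ would lie in one eigenspace of some $\gamma\notin\Gamma_0$, and an element anticommuting with $\gamma$ would move it to the other eigenspace.

In particular $Z$ is not a point. If $Z$ is a curve, it is rational, so $\Gamma$ acts on it through a group of order at most 4. Then $Z=X^{\Gamma_0}$, which has genus one, a contradiction. If $Z\in|mL|$ is a divisor, then $\beta(v)=1-2/(5m)>0$.

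So $Z$ is a surface. We claim that $\deg Z\ge8$. This is clear if $Z=X^g$ for some $g$. Otherwise $\Gamma_0$ acts faithfully on $Z$, and $\deg Z\ge4\deg\pi(Z)$. The surface $\pi(Z)$ is not a plane, because a vector space stable under two anticommuting invertible operators has even dimension. This proves the claim.

**Volume estimate.** Rescale $v$ so that $A(v)=1$. Let $\phi(t)$ be $1/16$ of the volume of the graded linear series $\{v\ge kt\}\subset|kL|$. Let $t_1$ be the supremum of the $t$ with $\phi(t)>0$. Let $t_0\le t_1$ be the supremum of the $t$ for which this system has no fixed divisor for some $k$.

Take $t<t_0$ and $k$ sufficiently divisible. By Corti's inequality [C, Theorem 3.1], two general members of the system meet along $Z$ with multiplicity at least $4k^2t^2$. On a resolution, the moving part $M$ therefore satisfies
$$M^2L^2\le16k^2(1-2t^2).$$
The Hodge inequality $M^4\cdot L^4\le(M^2L^2)^2$ and Fujita approximation give
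$$t_0\le1/\sqrt2,\qquad\phi(t)\le(1-2t^2)^2\quad(t\le t_0).$$

Next let $D\in|mL|$ be a prime divisor of multiplicity $\mu$ along $Z$. On a general K3 linear section of $X$, it cuts out an integral curve of arithmetic genus $8m^2+1$ with at least 8 points of multiplicity $\mu$. So $4\mu(\mu-1)\le8m^2+1$, which forces $\mu\le2m$. Since $v(D)\le A(v)\mu$, we get $t_1\le2$.

At most one prime divisor has $v(D)/m>t_0$, since multiples of two such divisors would span a mobile pencil. If $t_0<t_1$, this divisor has $v(D)/m=t_1$. Removing it as a fixed part gives, as in [AZ2],
$$\phi(t)=\Big(\frac{t_1-t}{t_1-t_0}\Big)^4\phi(t_0)\qquad(t_0\le t\le t_1).$$
In all cases, therefore,
$$S(v)\le\int_0^{t_0}(1-2t^2)^2\,dt+\frac{(2-t_0)(1-2t_0^2)^2}5.$$
The derivative of the right side in $t_0$ is $\frac45(1-2t_0^2)(1-4t_0)$. So its maximum is attained at $t_0=1/4$, and equals $239/480<1/2$. Thus $\beta(v)=1-2S(v)>0$, a contradiction. Hence $X$ is K-polystable.

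**A reducible polystable section.** Take $c=(0,0,1,-1)$. Then
$$l'=y_2-y_3,\qquad l=y_1(y_3-y_2)-z_2^2+z_3^2.$$
So $X_{U_c}\cap J=\{y_2=y_3,\ z_2^2=z_3^2\}$ is reducible. ∎
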